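\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\reg}{\operatorname{reg}}

\title{Packing Hamilton cycles with many colours\\ in dense graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Huang, Liu, Wang and Yan conjectured that for $c>1/2$, every properly edge-coloured graph of order $n$ and minimum degree at least $cn$ has a packing of $n/8$ Hamilton cycles, each with $cn-o(n)$ colours.

We prove the conjecture. In fact, we obtain asymptotically as many such cycles as the graph has edge-disjoint Hamilton cycles when colours are ignored. The same holds for digraphs, and this yields a packing result for dense subsets of Latin squares.
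\end{abstract}

\section{Introduction}

Cheng, Huang, Liu, Wang and Yan~\cite{CHLWY} proved a coloured form of Dirac's theorem: for $c>1/2$, every properly edge-coloured graph of order $n$ and minimum degree at least $cn$ has a Hamilton cycle with $cn-o(n)$ distinct colours. Without colours, such a graph is known to have $n/8$ edge-disjoint Hamilton cycles when $n$ is large~\cite{CKO}. This led them to the following conjecture.

\begin{conjecture}[{\cite[Conjecture 5.1]{CHLWY}}]\label{conj}
Let $1/2<c\le 1$, and let $G$ be a properly edge-coloured graph of order $n$ and minimum degree at least $cn$. Then $G$ has at least $n/8$ edge-disjoint Hamilton cycles, each with at least $cn-o(n)$ colours.
\end{conjecture}

(In~\cite{CHLWY}, edge-disjointness is implicit in the context. We have made it part of the statement.)

The uncoloured problem goes back to Nash-Williams. Christofides, K\"uhn and Osthus~\cite{CKO} showed that for each $\varepsilon>0$, every graph of large order $n$ and minimum degree $\delta\ge(1/2+\varepsilon)n$ has at least
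\begin{equation}\label{eq:CKO}
\frac{\delta-\varepsilon n+\sqrt{n(2\delta-n)}}4
\end{equation}
edge-disjoint Hamilton cycles, and that the main term cannot be improved. Exact results followed in~\cite{KLO,CKLOT}. For an individual graph $G$, the natural upper bound is $\reg(G)/2$, where $\reg(G)$ is the largest degree of a regular spanning subgraph of $G$. Ferber, Krivelevich and Sudakov~\cite{FKS} proved that, under the same degree condition, this bound is attained asymptotically.

In the coloured setting, the case $c=1$ is well understood. Alon, Pokrovskiy and Sudakov~\cite{APS} found an almost spanning rainbow cycle in every properly coloured complete graph. Approximate decompositions into long rainbow cycles are due to Kim, K\"uhn, Kupavskii and Osthus~\cite{KKKO} and to Montgomery, Pokrovskiy and Sudakov~\cite{MPS}.

Our main result says that in every graph covered by Conjecture~\ref{conj}, asking for many colours costs only $o(n)$ cycles.

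\begin{thm}\label{thm:graph}
For every $\varepsilon>0$ there is an $n_0$ such that the following holds. Let $G$ be a properly edge-coloured graph of order $n\ge n_0$ and minimum degree $\delta\ge(1/2+\varepsilon)n$. Then $G$ has at least $\reg(G)/2-\varepsilon n$ edge-disjoint Hamilton cycles, each with at least $\delta-\varepsilon n$ colours.
\end{thm}

Both the number of cycles and the number of colours are asymptotically best possible, as we explain in Section~\ref{sec:bounds}. Applying Theorem~\ref{thm:graph} and the bound~\eqref{eq:CKO}, each with $\varepsilon/2$, gives the following.

\begin{corollary}\label{cor:graph}
For every $\varepsilon>0$ and all large $n$, every properly edge-coloured graph of order $n$ and minimum degree $\delta\ge(1/2+\varepsilon)n$ has at least
\[
\frac{\delta+\sqrt{n(2\delta-n)}}4-\varepsilon n
\]
edge-disjoint Hamilton cycles, each with at least $\delta-\varepsilon n$ colours.
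\end{corollary}

Since $(c+\sqrt{2c-1})/4>1/8$ for $c>1/2$, this proves Conjecture~\ref{conj}, and it determines the best constant in place of $1/8$ for each $c$.

The proof also applies to digraphs. Here a colouring is \emph{proper} if arcs with a common head, and arcs with a common tail, have different colours.

\begin{thm}\label{thm:digraph}
For every $\varepsilon>0$ there is an $n_0$ such that the following holds. Let $D$ be a properly arc-coloured digraph of order $n\ge n_0$ and minimum semidegree $\delta\ge(1/2+\varepsilon)n$. Then $D$ has at least $\reg(D)-\varepsilon n$ arc-disjoint Hamilton cycles, each with at least $\delta-\varepsilon n$ colours.
\end{thm}

Theorem~\ref{thm:digraph} has an application to Latin squares. A \emph{diagonal} of a Latin square is a set of cells that meets each row and each column exactly once. The problem of finding one diagonal with many symbols inside a dense set of cells is also treated in~\cite{CHLWY}. We find many disjoint ones.

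\begin{corollary}\label{cor:latin}
Let $\varepsilon>0$ and let $n$ be large. Let $A$ be a set of cells of a Latin square of order $n$, with at least $\delta\ge(1/2+\varepsilon)n$ cells in each row and each column. Then $A$ contains at least
$\bigl(\delta+\sqrt{n(2\delta-n)}\bigr)/2-\varepsilon n$
disjoint diagonals, each with at least $\delta-\varepsilon n$ symbols.
\end{corollary}

The main new step is Lemma~\ref{lem:weights} in Section~\ref{sec:weights}, which solves a fractional version of the problem. In Section~\ref{sec:cycles} we turn the fractional solution into Hamilton cycles.

\section{Notation}

Graphs are simple. Digraphs have no loops or parallel arcs, but may contain both $uv$ and $vu$. Paths and cycles in digraphs are directed, and a single vertex counts as a path. The \emph{minimum semidegree} of a digraph is the least of all its in- and out-degrees. A digraph is \emph{$d$-regular} if all these degrees equal $d$. We write $\reg(D)$ for the largest $d$ such that $D$ has a $d$-regular spanning subdigraph.

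Let $D$ be a digraph on a set $V$ of $n$ vertices. For a real function $f$ on the arcs of $D$ and sets $X,Y\subseteq V$, let $f(X,Y)$ be the sum of $f(uv)$ over all arcs $uv$ with $u\in X$ and $v\in Y$. The sets $X$ and $Y$ may overlap. An \emph{$r$-weighting} of $D$ is a function $x$ from the arcs to $[0,1]$ such that
\[
x(v,V)=x(V,v)=rn\qquad\text{for all }v\in V.
\]

Given non-negative weights on the edges of a hypergraph, the \emph{load} of a vertex, or of a pair of distinct vertices, is the total weight of the edges that contain it.

\section{Discussion of the bounds}\label{sec:bounds}

The union of $j$ edge-disjoint Hamilton cycles is a $2j$-regular spanning subgraph. So no graph $G$ has more than $\reg(G)/2$ such cycles, and the number of cycles in Theorem~\ref{thm:graph} is optimal up to the error term for \emph{every} graph to which the theorem applies. The same goes for Theorem~\ref{thm:digraph}. The number of cycles in Corollary~\ref{cor:graph} is asymptotically optimal as a function of $n$ and $\delta$, by the examples in~\cite{CKO}.

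As for the colours, a $\delta$-regular graph has a proper colouring with at most $\delta+1$ colours by Vizing's theorem. A $\delta$-regular digraph has one with $\delta$ colours by K\H{o}nig's theorem. So the main term $\delta$ cannot be raised, even for a single cycle.

It is not clear in advance that both bounds can be reached together. When $\delta$ is close to $n/2$, the value of $\reg(G)$ may be close to $n/4$. Fix a regular spanning subgraph of degree $\reg(G)$, colour it properly with at most $\reg(G)+1$ colours, and give new colours to all other edges. Then each cycle in this subgraph has at most about half of the colours we want. Hence the edges of the packing have to be selected with some care. We shall do this by spreading a regular weighting as widely as possible over the graph.

\section{Regular weightings}\label{sec:weights}

Suppose we want $rn$ arc-disjoint Hamilton cycles in a properly coloured digraph. Each colour appears on at most $n$ arcs. So if we count every arc with weight at most $r$, each colour has total weight at most $rn$, which is one unit per cycle. The next lemma shows that the weight counted in this way can add up to $\delta$ units per cycle.

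\begin{lemma}\label{lem:weights}
Let $D$ be a digraph of order $n$ and minimum semidegree $\delta\ge n/2$, and let $r>0$. If $D$ has an $r$-weighting, then it has an $r$-weighting $x$ with
\[
\sum_{e}\min\{x(e),r\}\ge r\delta n,
\]
where the sum runs over all arcs of $D$.
\end{lemma}

\begin{proof}
Set $c:=\delta/n$ and $\theta:=c-r$. As $D$ has an $r$-weighting, we have $r\le c<1$. Choose an $r$-weighting $x$ that maximises $\sum_e\min\{x(e),r\}$, and set
\[
g(e):=\frac{\min\{x(e),r\}}r-x(e)=
\begin{cases}
\frac{1-r}{r}\,x(e)&\text{if }x(e)\le r,\\[2pt]
1-x(e)&\text{if }x(e)\ge r.
\end{cases}
\]
Since $x(V,V)=rn^2$, our task is to show that
\begin{equation}\label{eq:goal}
g(V,V)\ge\theta n^2.
\end{equation}
As $g\ge0$, we may assume that $\theta>0$.

Our choice of $x$ is a linear programme. Dualising its $2n$ equality constraints, we obtain real numbers $a_v,b_v$, for $v\in V$, such that for each arc $uv$, the value $x(uv)$ maximises the function
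\[
\xi\mapsto\min\{\xi,r\}+(a_u+b_v-1)\xi
\]
on $[0,1]$. (The term $-1$ only shifts the multipliers $a_u$.) This function has slope $a_u+b_v$ on $[0,r]$, and slope $a_u+b_v-1$ on $[r,1]$. Therefore
\begin{equation}\label{eq:slack}
\begin{aligned}
x(uv)&=1&&\text{if }a_u+b_v>1,\\
x(uv)&\ge r&&\text{if }a_u+b_v=1,\\
x(uv)&\le r&&\text{if }a_u+b_v<1.
\end{aligned}
\end{equation}

We claim that
\begin{equation}\label{eq:extreme}
\max a+\min b=1\qquad\text{and}\qquad\min a+\max b=1.
\end{equation}
A vertex $u$ with $a_u=\max a$ has out-degree greater than $rn$, so it is the tail of an arc of weight less than $1$. By~\eqref{eq:slack}, this gives $\max a+\min b\le1$. A vertex $v$ with $b_v=\min b$ has in-degree less than $n$, so it is the head of an arc of weight greater than $r$. This gives $\max a+\min b\ge1$. The second equality in~\eqref{eq:extreme} follows by exchanging heads and tails.

If one of $a$, $b$ is constant, then by~\eqref{eq:extreme} both are, and $a_u+b_v=1$ for all $u,v$. In that case each of the at least $\delta n$ arcs has weight at least $r$, and we are done. So assume that neither is constant, and set
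\begin{align*}
S&:=\{u:a_u=\max a\},&B&:=\{v:b_v=\min b\},\\
S'&:=\{v:b_v=\max b\},&B'&:=\{u:a_u=\min a\}.
\end{align*}
Then $S\cap B'=S'\cap B=\emptyset$. We shall show that
\begin{equation}\label{eq:half}
2g(S,B)+g(V\setminus S,B)\ge\theta n^2.
\end{equation}
Exchanging heads and tails then gives
\begin{equation}\label{eq:otherhalf}
2g(B',S')+g(B',V\setminus S')\ge\theta n^2.
\end{equation}
No arc from $S$ to $B$ is counted in~\eqref{eq:otherhalf}, and no arc from $B'$ to $S'$ is counted in~\eqref{eq:half}. So in the sum of the two inequalities every arc has coefficient at most~$2$, and~\eqref{eq:goal} follows.

\medskip

It remains to prove~\eqref{eq:half}. Set $s:=|S|/n$ and $\beta:=|B|/n$. By~\eqref{eq:slack} and~\eqref{eq:extreme}, arcs from $S$ to $V\setminus B$ have weight $1$, arcs from $S$ to $B$ have weight at least $r$, and arcs from $V\setminus S$ to $B$ have weight at most $r$. Thus each $u\in S$ satisfies
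\[
g(u,B)=\deg^+(u)-rn\ge\theta n.
\]
Since $g(e)\le1-r$ for all arcs $e$, we get
\begin{equation}\label{eq:SB}
g(S,B)\ge\theta sn^2\qquad\text{and}\qquad\beta\ge\frac\theta{1-r}.
\end{equation}
In particular, \eqref{eq:half} holds if $s\ge1/2$. So let $s<1/2$, and set $z:=x(V\setminus S,B)/n^2$. Then $g(V\setminus S,B)=\frac{1-r}rzn^2$, so it is enough to show that
\begin{equation}\label{eq:z}
\frac{1-r}r\,z\ge\theta(1-2s).
\end{equation}

Counting the weight that enters $B$, we have $z=r\beta-x(S,B)/n^2$. Moreover, $x(S,B)\le rsn^2$, and also $x(S,B)\le|S||B|-g(S,B)\le(\beta-\theta)sn^2$. Hence
\begin{equation}\label{eq:twobounds}
z\ge r(\beta-s)\qquad\text{and}\qquad z\ge\theta s+\beta(r-s).
\end{equation}

If $s\le r$, then~\eqref{eq:SB} and the second bound in~\eqref{eq:twobounds} give
\[
z\ge\theta s+\frac{\theta(r-s)}{1-r}=\frac{r\theta(1-s)}{1-r},
\]
which implies~\eqref{eq:z}. If $s>r$, then $z\ge r(c-s)$. This follows from the first bound in~\eqref{eq:twobounds} when $\beta\ge c$, and from the second when $\beta\le c$. As $1/2\le c\le1$, we conclude that
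\[
\frac{1-r}r\,z\ge(1-r)(c-s)\ge(1-r)c(1-2s)\ge\theta(1-2s).
\]
So~\eqref{eq:z} holds in both cases.
\end{proof}

\section{Hamilton cycles}\label{sec:cycles}

We now prove Theorems~\ref{thm:graph} and~\ref{thm:digraph}. First we pack almost spanning systems of paths with many colours, and then we close each system into a Hamilton cycle. Encoding a rainbow packing as a hypergraph matching is a known device, see for instance~\cite{KKKO}. The idea of closing the paths inside small reserved vertex sets, each serving only a few cycles, is taken from Ferber, Long and Sudakov~\cite{FLS}.

We use Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem, and the directed form of Dirac's theorem.

\begin{thm}[Kahn~\cite{Kahn}]\label{thm:kahn}
For every $\xi>0$ there is an $\eta>0$ such that the following holds. Suppose the edges of a $4$-uniform hypergraph have non-negative weights with sum $T$, every vertex has load at most $1$, and every pair of vertices has load at most $\eta$. Then the hypergraph has a matching of size at least $(1-\xi)T$.
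\end{thm}

\begin{thm}[Ghouila-Houri~\cite{GH}]\label{thm:GH}
Every digraph of order $N\ge2$ and minimum semidegree at least $N/2$ has a Hamilton cycle.
\end{thm}

We treat graphs and digraphs together. For Theorem~\ref{thm:digraph}, set $\mu:=1$ and $r:=\reg(D)/n$, and let an \emph{edge} mean an arc of $D$. For Theorem~\ref{thm:graph}, set $\mu:=2$ and $r:=\reg(G)/n$. In this case, obtain $D$ from $G$ by replacing each edge with two opposite arcs of its colour, and let an \emph{edge} mean such a pair of arcs.

In both cases, $D$ is a properly coloured digraph of minimum semidegree $\delta$ which has an $r$-weighting, and each edge consists of $\mu$ arcs. A subdigraph \emph{uses} an edge if it contains one of its arcs. Subdigraphs are \emph{edge-disjoint} if no edge is used by two of them. We have to find $rn/\mu-\varepsilon n$ edge-disjoint Hamilton cycles of $D$, each with at least $\delta-\varepsilon n$ colours. We may assume that $\varepsilon<1/2$ and $r\ge\varepsilon$.

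Set $k:=\lceil8/\varepsilon\rceil$, choose a prime $q\ge32(k+2)/\varepsilon$, and set
\[
\alpha:=\frac{(q-k)(q-2)}{q^2},\qquad
\zeta:=\frac\varepsilon{2000q^2},\qquad
m:=\Bigl\lfloor\frac{(r-\varepsilon/2)n}\mu\Bigr\rfloor.
\]
Note that $1-\varepsilon/32\le\alpha<1$. Choose a prime $t\ge\zeta^{-2}$. From now on $n$ is large, and all asymptotic estimates depend only on $\varepsilon$.

Let $x$ be the $r$-weighting from Lemma~\ref{lem:weights}, and set $y(e):=\alpha\min\{x(e),r\}$. Then
\begin{equation}\label{eq:y}
0\le y\le x,\qquad y\le\alpha r,\qquad (x-y)(V,V)\le rn(n-\alpha\delta).
\end{equation}

Give each vertex $v$ a point $\pi(v)$ of the affine plane $\mathbb F_q^2$ and a label $\varphi(v)\in\mathbb Z_t$, all uniformly and independently at random. The pairs $(\pi(v),\varphi(v))$ divide $V$ into $q^2t$ \emph{parts}. We claim that with positive probability, the following hold up to additive errors of at most $n^{2/3}$.
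\begin{enumerate}[(P1)]
\item Each part has $n/(q^2t)$ vertices.
\item For each $f\in\{1,x,x-y\}$, each vertex $v$ and each part $U$, we have $f(v,U)=f(v,V)/(q^2t)$ and $f(U,v)=f(V,v)/(q^2t)$.
\item For each colour and each $d\in\mathbb Z_t$, at most $n/t$ arcs $uv$ of this colour satisfy $\varphi(v)-\varphi(u)=d$.
\end{enumerate}
These statements concern $O(n^2)$ random variables, and they hold for the expectations. Changing the choices at one vertex changes each variable by at most $2$; for (P3) this is because the colouring is proper. By the bounded differences inequality, each statement fails with probability at most $2\exp(-n^{1/3}/2)$. So we can fix $\pi$ and $\varphi$ satisfying (P1)--(P3).

Call the $kq$ lines of $\mathbb F_q^2$ with slope in $\{1,\dots,k\}$ \emph{reserved}. Consider an arc $uv$ with $\pi(u)\ne\pi(v)$, and the line through these two points. We call the arc, and its edge, \emph{vertical} if this line is vertical, and \emph{ordinary} if the line is neither vertical nor reserved.

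To each $i\in\{1,\dots,m\}$ assign a reserved line $\Lambda_i$ and an element $d_i\in\mathbb Z_t\setminus\{0\}$. Do this so that each line is assigned at most $\lceil m/(kq)\rceil$ times, and each element at most $\lceil m/(t-1)\rceil$ times. Set
\[
W_i:=\pi^{-1}(\Lambda_i)\qquad\text{and}\qquad V_i:=V\setminus W_i.
\]
By (P1), we have $|W_i|=n/q+o(n)$. Through a point $P\notin\Lambda_i$ pass $q-k$ lines that are neither vertical nor reserved, and each of them meets $\Lambda_i$ exactly once. Therefore
\begin{equation}\label{eq:points}
\text{these lines contain exactly $\alpha q^2$ points outside $\Lambda_i\cup\{P\}$.}
\end{equation}

Our first lemma provides the paths.

\begin{lemma}\label{lem:paths}
There are a set $I\subseteq\{1,\dots,m\}$ with $|I|\ge(1-3\zeta)m$, and edge-disjoint subdigraphs $F_i$ of $D$, for $i\in I$, such that each $F_i$
\begin{enumerate}[(i)]
\item is a union of at most $2\zeta n$ disjoint paths, with vertex set $V_i$,
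\item has only ordinary arcs, and
\item has at least $\delta-\varepsilon n/2$ colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_i$ be the digraph on $V_i$ formed by the ordinary arcs $uv$ with $\varphi(v)-\varphi(u)=d_i$. By~\eqref{eq:points}, the out-neighbours in $D_i$ of a vertex $v\in V_i$ are exactly its out-neighbours in $D$ that lie in certain $\alpha q^2$ parts. So by (P2), for $f\in\{x,x-y\}$,
\begin{equation}\label{eq:Di}
\sum_{w:\,vw\in D_i}f(vw)=\frac\alpha t\,f(v,V)+o(n),
\end{equation}
and likewise for the arcs entering $v$.

Introduce $\ell:=\lceil n-\alpha\delta\rceil$ new symbols, called \emph{blanks}. Note that $\ell\ge(1-\alpha)n$. Set
\[
\lambda:=\frac{(1-\zeta^2)t}{\alpha rn}=O(1/n).
\]
We define a weighted $4$-uniform hypergraph $H$. Its vertices are the edges of $D$, the triples $(i,v,+)$ and $(i,v,-)$ with $v\in V_i$, and the pairs $(i,\gamma)$ where $\gamma$ is a colour or a blank. Let $uv$ be an arc of $D_i$, belonging to the edge $e$. Then $H$ contains the sets
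\[
\{e,\ (i,u,+),\ (i,v,-),\ (i,\gamma)\},
\]
where $\gamma$ is either the colour of $uv$ or any blank. The set has weight $\lambda y(uv)$ in the first case, and weight $\lambda(x(uv)-y(uv))/\ell$ in the second. So the sets that arise from one index $i$ and one arc $uv$ have total weight $\lambda x(uv)\le\lambda$.

Let us check that all vertices of $H$ have load at most $1$. By~\eqref{eq:Di}, each triple has load
\begin{equation}\label{eq:port}
\lambda\Bigl(\frac{\alpha rn}t+o(n)\Bigr)=1-\zeta^2+o(1).
\end{equation}
An arc lies in at most $\lceil m/(t-1)\rceil$ of the $D_i$, and $(1-\zeta^2)t\le t-1$. So an edge of $D$ has load at most
\[
\mu\lambda\Bigl\lceil\frac m{t-1}\Bigr\rceil\le\frac{r-\varepsilon/2}{\alpha r}+o(1)\le\frac{1-\varepsilon/2}\alpha+o(1)<1.
\]
If $\gamma$ is a colour, then by (P3) and~\eqref{eq:y}, the load of $(i,\gamma)$ is at most
\[
\lambda\alpha r\Bigl(\frac nt+o(n)\Bigr)=1-\zeta^2+o(1).
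\]
If $\gamma$ is a blank, then by~\eqref{eq:Di} and~\eqref{eq:y}, the load of $(i,\gamma)$ is at most
\[
\frac\lambda\ell\Bigl(\frac\alpha t\,rn(n-\alpha\delta)+o(n^2)\Bigr)\le1-\zeta^2+o(1).
\]

Next, each pair of vertices of $H$ has load $O(1/n)$. A pair consisting of a triple and a vertex $(i,\gamma)$ with $\gamma$ blank lies in at most $n$ sets, each of weight at most $\lambda/\ell$. Any other pair that lies in a set of $H$ determines both the index and the arc, and so has load at most $\lambda$. For a triple and a colour, this uses that the colouring is proper.

Set $N:=\sum_i|V_i|$. Each set of $H$ contains exactly one triple $(i,u,+)$, so by~\eqref{eq:port} the total weight is at least $(1-2\zeta^2)N$. Theorem~\ref{thm:kahn}, with $\xi:=\zeta^2$, now gives a matching of size at least $(1-3\zeta^2)N$.

Let $F_i'$ be the spanning subdigraph of $D_i$ formed by the arcs that occur in this matching with index $i$. The $F_i'$ are edge-disjoint, and their in- and out-degrees are at most $1$. In particular, $F_i'$ has at most $|V_i|$ arcs. Let $I$ be the set of those $i$ for which $F_i'$ has at least $|V_i|-\zeta n$ arcs. Then
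\[
(m-|I|)\zeta n\le3\zeta^2N\le3\zeta^2mn,
\]
and so $|I|\ge(1-3\zeta)m$.

Let $i\in I$. The components of $F_i'$ are paths and cycles. Since $t$ is prime and $d_i\ne0$, the length of each cycle is a multiple of $t$. Obtain $F_i$ by deleting one arc from each of the at most $n/t\le\zeta n$ cycles. Then $F_i$ has at least $|V_i|-2\zeta n$ arcs, and (i) and (ii) hold.

At most $\ell$ arcs of $F_i$ occur in the matching with a blank, and the remaining arcs have pairwise distinct colours. So the number of colours on $F_i$ is at least
\[
|V_i|-2\zeta n-\ell\ge\alpha\delta-\frac{2n}q-2\zeta n-1\ge\delta-\frac{\varepsilon n}2.\qedhere
\]
\end{proof}

The second lemma closes the paths into cycles.

\begin{lemma}\label{lem:close}
There are edge-disjoint Hamilton cycles $C_i$ of $D$, for $i\in I$, such that $C_i$ contains all but at most $8\zeta n$ arcs of $F_i$.
\end{lemma}

\begin{proof}
We replace the $F_i$ with Hamilton cycles one at a time, keeping the whole family edge-disjoint. Each cycle $C_j$ will have the following properties.
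\begin{enumerate}[(a)]
\item At most $12\zeta n$ arcs of $C_j$ are vertical.
\item If an arc $uv$ of $C_j$ is neither vertical nor ordinary, then $\pi(u)$ and $\pi(v)$ are distinct points of $\Lambda_j$.
\end{enumerate}

Suppose we are about to replace $F_i$. Call an edge, and its arcs, \emph{free} if no member of the current family uses it. Call a vertex \emph{busy} if it is incident with more than $n/(4q^2)$ vertical edges that are not free. Both notions stay fixed while we construct $C_i$. By (a) and Lemma~\ref{lem:paths}\,(ii), at most $12\zeta n^2$ vertical edges are not free. Hence
\begin{equation}\label{eq:busy}
\text{at most $96\zeta q^2n<\varepsilon n/20$ vertices are busy.}
\end{equation}

Each member of the family makes at most $\mu$ of the arcs leaving a given vertex $v$ non-free. Since $\delta\ge rn$, at least $\delta-\mu m\ge\varepsilon n/2$ free arcs leave $v$. If $v\in V_i$, then by (P1) and~\eqref{eq:points}, all but at most $(1-\alpha)n+o(n)$ of them are ordinary and end in $V_i$. So
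\begin{equation}\label{eq:free}
\text{each $v\in V_i$ sends at least $\varepsilon n/4$ free ordinary arcs to $V_i$.}
\end{equation}
The same holds for the arcs entering $v$.

\medskip

First, we modify $F_i$ so that no path starts or ends in a busy vertex. Suppose a busy vertex $v$ is the last vertex of a path. By~\eqref{eq:busy}, fewer than $3\varepsilon n/20$ vertices are busy or lie next to a busy vertex on one of the current paths. So by~\eqref{eq:free} there is a free ordinary arc $vw$ such that $w\in V_i$ is none of these vertices. Delete the at most two path arcs at $w$, and add $vw$. If a busy vertex $v$ is the first vertex of a path, proceed in the same way with an arc $wv$.

After each such operation we still have disjoint paths covering $V_i$, and their number has grown by at most $1$. No arc at a busy vertex is ever deleted. So each operation lowers the number of missing in- and out-arcs at busy vertices, which at the start is at most $4\zeta n$. We end with at most $6\zeta n$ paths, none of which has a busy endvertex. In total, we have deleted at most $8\zeta n$ arcs.

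\medskip

Next, we extend each path at both ends into $W_i$. Let $v$ be the last vertex of a path. The vertical line through $\pi(v)$ meets $\Lambda_i$ in a point $P\ne\pi(v)$. By (P2), the vertex $v$ sends at least $\delta/q^2-o(n)\ge n/(2q^2)$ arcs to $\pi^{-1}(P)\subseteq W_i$. All of them are vertical. As $v$ is not busy, at least $n/(4q^2)>12\zeta n$ of them are free. The same holds for the arcs entering the first vertex of a path.

So we can greedily add one free vertical arc at each end of each path, using distinct vertices of $W_i$. We obtain disjoint paths $Q_1,\dots,Q_p$, with $p\le6\zeta n$, which cover $V_i$ and meet $W_i$ exactly in their endvertices.

\medskip

Finally, we join these paths inside $W_i$. Let $J$ be the digraph on $W_i$ formed by the free arcs $uv$ with $\pi(u)\ne\pi(v)$. Two points lie on only one line. So by (b), an edge between different points of $\Lambda_i$ can only have been used by a cycle $C_j$ with $\Lambda_j=\Lambda_i$. By (P2), the minimum semidegree of $J$ is therefore at least
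\begin{align*}
\frac{(q-1)\delta}{q^2}-\mu\Bigl\lceil\frac m{kq}\Bigr\rceil-o(n)
&\ge\Bigl(\frac12+\varepsilon-\frac1q-\frac1k\Bigr)\frac nq-o(n)\\
&\ge\frac{|W_i|}2+\frac{\varepsilon n}{2q}.
\end{align*}

Regard each vertex of $W_i$ that lies on no $Q_j$ as a further path. Let $J^*$ be the digraph whose vertices are these $|W_i|-p$ paths, with an arc from $Q$ to $Q'\ne Q$ whenever $J$ has an arc from the last vertex of $Q$ to the first vertex of $Q'$. All but $p$ vertices of $W_i$ are first vertices, and all but $p$ are last vertices. So the minimum semidegree of $J^*$ is at least
\[
\frac{|W_i|}2+\frac{\varepsilon n}{2q}-p-1\ge\frac{|W_i|}2.
\]
By Theorem~\ref{thm:GH}, the digraph $J^*$ has a Hamilton cycle. Traversing the paths in this cyclic order gives a Hamilton cycle $C_i$ of $D$.

Each arc of $C_i$ is free or belongs to $F_i$, so the family remains edge-disjoint. By construction, $C_i$ satisfies (a) and (b), and it misses at most $8\zeta n$ arcs of $F_i$.
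\end{proof}

The two theorems and Corollary~\ref{cor:latin} now follow quickly.

\begin{proof}[Proof of Theorems~\ref{thm:graph} and~\ref{thm:digraph}]
Lemmas~\ref{lem:paths} and~\ref{lem:close} give at least
\[
(1-3\zeta)m\ge\frac{rn}\mu-\varepsilon n
\]
edge-disjoint Hamilton cycles of $D$. Each has at least $\delta-\varepsilon n/2-8\zeta n\ge\delta-\varepsilon n$ colours. For $\mu=1$ this is Theorem~\ref{thm:digraph}. For $\mu=2$, forgetting the directions gives the cycles required in Theorem~\ref{thm:graph}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:latin}]
Csaba~\cite{Csaba} proved that a bipartite graph with classes of size $n$ and minimum degree at least $\delta\ge n/2$ has a regular spanning subgraph of degree
\[
d:=\Bigl\lfloor\frac{\delta+\sqrt{n(2\delta-n)}}2\Bigr\rfloor.
\]
So $A$ has a subset $A'$ with exactly $d$ cells in each row and each column. By K\H{o}nig's theorem, $A'$ contains a diagonal. After permuting the columns, we may assume that this is the main diagonal.

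Let $D$ be the digraph on $\{1,\dots,n\}$ with an arc $uv$ for each cell $(u,v)\in A$ with $u\ne v$, coloured by the symbol in that cell. This colouring is proper, the minimum semidegree of $D$ is at least $\delta-1$, and $\reg(D)\ge d-1$. Each Hamilton cycle of $D$ corresponds to a diagonal inside $A$. So it suffices to apply Theorem~\ref{thm:digraph} with $\varepsilon/2$.
\end{proof}

\end{document}
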